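\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\cu}{\square}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lso}{L^2_{\mathrm{sol},0}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The sharp tail of the minimal scale]{The sharp tail of the minimal scale for Lipschitz regularity of elliptic equations with mixing coefficients}
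\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stochastic integrability of the minimal scale in the large-scale Lipschitz estimate of Armstrong and Mourrat for quasilinear equations with $\alpha$-mixing coefficients. With no rate of mixing at all, its tail is at most $\exp(-cr^{d/2})$. If the mixing rate is $\exp(-D^\gamma)$, the tail is at most $\exp(-cr^s)$ with $s=\max\{d/2,\min\{\gamma,d\}\}$, except for $\gamma=d$, where it is at most $\exp(-c(r/\log r)^d)$. The minimal scale depends on the size of the solution only through an iterated logarithm. Examples show that these bounds are sharp, up to constants, for every $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal summary of the results}
This paper concerns the equation
\begin{equation}\label{e.pde}
-\nabla\cdot\a(\nabla u,x)=f\quad\text{in }B_R\subseteq\R^d,\qquad d\ge2,
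\end{equation}
where $\a$ is a stationary random field, Lipschitz and uniformly monotone in its first variable. A large-scale Lipschitz estimate bounds $\fint_{B_r}|\nabla u|^2$ by $CM^2$, where $M$ measures the size of $u$ and $f$ on $B_R$, for every radius $r$ above a random minimal scale $\X$. The strength of the estimate is measured by the tail of $\X$.

Armstrong and Mourrat \cite[Theorem 1.1]{AM} proved such an estimate for $\alpha$-mixing coefficients. If the mixing coefficient at distance $D$ decays like $D^{-\beta}$, they obtain $\E[\X^\theta]<\infty$ for $\theta<\beta$, and the estimate holds for $r\ge\X(1+M)^{2d/\theta}$. If it decays like $\exp(-D^\gamma)$, they obtain $\E[\exp(\X^s)]<\infty$ for $s<d\gamma/(d+\gamma)$, and the estimate holds for $r\ge\X\log(1+M)$.

We prove that, for $r\ge2$,
\begin{equation}\label{e.Psi}
\P[\X>r]\le Ce^{-c\Psi(r)},\qquad
\Psi(r):=\begin{cases}
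r^{d/2}&\text{if }0\le\gamma\le d/2,\\
r^\gamma&\text{if }d/2<\gamma<d,\\
(r/\log r)^d&\text{if }\gamma=d,\\
r^d&\text{if }\gamma>d.
\end{cases}
\end{equation}
Here $\gamma=0$ stands for mixing at an arbitrary rate, algebraic or slower. In each regime we construct a linear equation for which the opposite inequality holds, with other constants. We also replace the factors $(1+M)^{2d/\theta}$ and $\log(1+M)$ by an additive term, essentially a power of $\log\log M$, and show that it has the right order.

\subsection{Motivation and previous works}
Large-scale regularity goes back to Avellaneda and Lin \cite{AL} for periodic coefficients. For random coefficients it is the basic tool of quantitative homogenization, and the tail of $\X$ limits the stochastic integrability of the estimates derived from it. Armstrong and Smart \cite{AS} proved the first Lipschitz estimate in this setting, for convex functionals with a finite range of dependence, with every exponent $s<d$.

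For linear equations, Gloria, Neukamm and Otto \cite{GNO} showed that $\X$ is finite under ergodicity alone and found its optimal tail under multiscale logarithmic Sobolev inequalities. Gloria and Otto \cite{GO} reached the endpoint $s=d$ for a finite range of dependence, and a checkerboard example \cite[Section 3.6]{AKM} shows that one cannot go further. Armstrong and Kuusi \cite{AK} treat linear equations under a general concentration hypothesis, which they verify with polynomial tails for algebraic $\alpha$-mixing. The later nonlinear theory assumes a finite range of dependence, with $s<d$ \cite{AFK}, or a spectral gap inequality \cite{FN}.

To our knowledge, the exponents of \cite{AM} have remained the best available for \eqref{e.pde} under $\alpha$-mixing. They are described as optimal in \cite[Remark 1.3]{AM}. By \eqref{e.Psi}, for the mixing conditions as formulated there, this is not the case for any $\beta$ or $\gamma$.

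\subsection{An overview of the approach}
The mixing condition of \cite{AM} applies to arbitrary sets, which may be large and interlaced. By a theorem of Bradley \cite{B93}, it therefore controls maximal correlations. We split a sum of $N$ bounded local variables into two random halves, as Bradley \cite{B92} and Bryc and Smole\'nski \cite{BS} did to bound moments. Applied to the Laplace transform, this gives the same recursion that Aida and Stroock \cite{AiS} derive from a Poincar\'e inequality. Large deviations then have probability at most $\exp(-c\sqrt N)$, which explains the exponent $d/2$. For $\gamma>d/2$ we adapt the Cantor set construction of Merlev\`ede, Peligrad and Rio \cite{MPR}.

The analytic part follows the subadditive and Campanato scheme of \cite{AS,AM,AKM}. As no mixing rate is available, we prove the convergence of the subadditive quantity anew; the pointwise inequality \eqref{e.key} keeps this short. To avoid a loss in the exponent we ask, as in \cite{GNO}, only that the homogenization error be a small constant at the minimal scale.

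The examples need large atypical regions whose presence cannot be confirmed from two separated sets. We switch these regions on by a hidden variable with an exponential tail, observed through noise on every scale. This mechanism resembles that of Brown--Resnick processes \cite{BR}. For $\gamma=d$ the hidden variable is a field, whose law is defined by inclusion--exclusion in the spirit of Shearer \cite{Sh}.

\subsection{Hypotheses and main results}
Fix $\lambda\ge1$ and $K_0\ge0$. We consider a random measurable map $\a:\R^d\times\R^d\to\R^d$ with the following properties.
\begin{enumerate}
\item[(P1)] For all $p,p',x$, we have $|\a(0,x)|\le K_0$, $|\a(p,x)-\a(p',x)|\le\lambda|p-p'|$ and
$(\a(p,x)-\a(p',x))\cdot(p-p')\ge\lambda^{-1}|p-p'|^2$.
\item[(P2)] The law of $\a$ is invariant under $\Z^d$-translations in $x$.
\end{enumerate}
Let $\F_U$ be generated by the variables $\int_U\a(p,x)\varphi(x)\,dx$, for $p\in\R^d$ and $\varphi\in C_c^\infty(\R^d)$. The maximal correlation $\rho(\mathcal A,\mathcal B)$ of two $\sigma$-algebras is the supremum of the correlation of $X\in L^2(\mathcal A)$ and $Y\in L^2(\mathcal B)$. With suprema over all Borel sets such that $\dist(U,V)\ge D$, put
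\[
\alpha(D):=\sup_{U,V}\ \sup_{A\in\F_U,\,B\in\F_V}\big|\P[A\cap B]-\P[A]\P[B]\big|,
\qquad \rho(D):=\sup_{U,V}\rho(\F_U,\F_V).
\]
The two mixing conditions of \cite{AM}, and the weaker one that we use, are:
\begin{enumerate}
\item[(P3)] $\alpha(D)\le C_3(1+D)^{-\beta}$ for some $\beta>0$ and $C_3\ge1$;
\item[(P4)] $\alpha(D)\le C_4\exp(-D^\gamma)$ for some $\gamma>0$ and $C_4\ge1$;
\item[(M)] $\rho(D_0)\le\rho_0$ for some $D_0<\infty$ and $\rho_0<1$.
\end{enumerate}
Condition (M) holds whenever $\alpha(D)\to0$, by Lemma \ref{l.bradley}. In particular it follows from (P3) and from (P4).

It is convenient to describe tails by the following approximate inverse of $\Psi$. For $t\ge1$, let $\omega(t)$ be equal to
\[
t^{2/d},\qquad t^{1/\gamma},\qquad t^{1/d}(1+\log t),\qquad t^{1/d}
\]
in the four cases of \eqref{e.Psi}, respectively. Note that $\omega(st)\le s^2\omega(t)$ for $s,t\ge1$. We write $\|g\|_{q,U}:=(\fint_U|g|^q)^{1/q}$ and $\|g\|_U:=\|g\|_{2,U}$.

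\begin{theorem}[Lipschitz regularity]\label{t.lip}
Assume {\rm(P1)}, {\rm(P2)} and either {\rm(M)}, in which case we set $\gamma=0$, or {\rm(P4)}. Fix $p_0>d$. There exist a constant $C$, depending only on $(d,\lambda,p_0)$ and on $(D_0,\rho_0)$ or $(\gamma,C_4)$ respectively, and a random variable $\X\ge1$ with
\begin{equation}\label{e.tail}
\P[\X>C\omega(t)]\le e^{-t}\quad\text{for every }t\ge1,
\end{equation}
such that the following holds. Let $R\ge1$, let $u\in H^1(B_R)$ solve \eqref{e.pde}, and let $M>0$ satisfy
\begin{equation}\label{e.M}
M\ge K_0+R^{-1}\inf_{b\in\R}\|u-b\|_{B_R}+R\|f\|_{p_0,B_R}.
\end{equation}
Then
\begin{equation}\label{e.lip}
\|\nabla u\|_{B_r}\le CM\quad\text{whenever}\quad\X+C\omega\big(\log(3+|\log M|)\big)\le r\le R/2.
\end{equation}
\end{theorem}

The bound \eqref{e.tail} is a restatement of \eqref{e.Psi}. For linear equations the term involving $M$ in the range of $r$ can be dropped, by homogeneity.

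\begin{theorem}[Optimality]\label{t.opt}
For every $\gamma>0$ there exist a linear field $A(x)p$, with $A$ symmetric, and a nonlinear field $\a(p,x)$, both satisfying {\rm(P1)} with $K_0=0$, {\rm(P2)} and {\rm(P4)}, with the following properties. Fix $C_*\ge1$. Say that a solution $u$ in a ball $B_R$, with $f=0$, is \emph{bad at radius} $r\le R/2$ if
\[
\|\nabla u\|_{B_r}>C_*M(u),\qquad M(u):=R^{-1}\inf_{b\in\R}\|u-b\|_{B_R}.
\]
Then there is $c>0$ such that:
\begin{enumerate}
\item[(i)] for all large $t$, with probability at least $e^{-t}$, the linear equation has a solution which is bad at radius $c\,\omega(t)$;
\item[(ii)] almost surely, the nonlinear equation has solutions $u$ with $M(u)$ arbitrarily large, and others with $M(u)$ arbitrarily small, which are bad at a radius $r\ge c\,\omega(\log|\log M(u)|)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The examples with $\gamma\le d/2$ show that Theorem \ref{t.lip} is also sharp under (M), and under (P3) for every $\beta$. By (ii), a loss as $M\to0$ cannot be avoided when $K_0=0$, so the ranges of $r$ quoted above from \cite{AM} should be read with $M\ge1$. We make no claim about weaker mixing conditions in which the constants grow with the diameters of $U$ and $V$.
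\end{remark}

\subsection{Outline of the paper and notation}
Section \ref{s.structure} reduces Theorem \ref{t.lip} to three propositions. Two of them are proved in Section \ref{s.sub} and the third in Section \ref{s.mix}. Section \ref{s.opt} contains the proof of Theorem \ref{t.opt}.

We let $\cu_n:=(-3^n/2,3^n/2)^d$. An \emph{$m$-cube} is a set $z+\cu_m$ with $z\in3^m\Z^d$. The function $(g)_m$ equals, on each $m$-cube, the mean of $g$ on that cube. The symbol $\avg$ denotes an arithmetic mean and $\#$ a cardinality. The constants $C,c>0$ and the exponent $\kappa\in(0,1]$ may change from line to line. We use the Caccioppoli inequality, the interior and global Meyers estimates and the De Giorgi--Nash estimate in their standard forms; see \cite[Appendix B]{AM} and \cite{Giu}.

\section{Structure of the proof of Theorem \ref{t.lip}}\label{s.structure}

\subsection{Three ingredients}\label{ss.ingr}
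In this subsection and in Section \ref{s.sub} we assume $K_0\le1$.

By \cite[Theorem 2.9]{AM}, there is $\Lambda(\lambda)\ge1$ such that each map $\a(\cdot,x)$ has a representative $F(\cdot,\cdot,x)$ on $\R^d\times\R^d$ with the following properties: $F-\frac1{2\Lambda}(|p|^2+|q|^2)$ is convex, $F-\frac\Lambda2(|p|^2+|q|^2)$ is concave, and
\[
G(p,q,x):=F(p,q,x)-p\cdot q
\]
is nonnegative and vanishes exactly when $q=\a(p,x)$. The pairs formed by a map and such a representative make up a compact set for locally uniform convergence. We may therefore take $F(\cdot,\cdot,x)$ to be a Borel function of $\a(\cdot,x)$.

For a cube $Q$, let $\Lso(Q)$ be the orthogonal complement of $\nabla H^1(Q)$ in $L^2(Q;\R^d)$. Define the $\F_Q$-measurable quantity
\begin{equation}\label{e.J}
J(Q,p,q):=\min\Big\{\fint_QG(p+\nabla\phi,q+\h,x)\,dx:\ \phi\in H_0^1(Q),\ \h\in\Lso(Q)\Big\}.
\end{equation}
In the notation of \cite{AM}, this is $\mu_0(Q,p,q)-p\cdot q$.

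\begin{proposition}[Convergence in expectation]\label{p.rate}
There is a deterministic map $\ahom:\R^d\to\R^d$, Lipschitz and uniformly monotone with constants depending only on $\lambda$, such that $|\ahom(0)|\le C$ and $J(Q,p):=J(Q,p,\ahom(p))$ satisfies
\[
0\le J(Q,p)\le C(1+|p|^2),\qquad\E[J(\cu_m,p)]\le C(1+|p|^2)3^{-\kappa m}.
\]
\end{proposition}

The second ingredient is deterministic. For $\ep\in(0,1)$, set $\mathcal N_\ep:=\ep\Z^d\cap B_{1/\ep}$.

\begin{proposition}[Approximation]\label{p.approx}
Let $3^{m-n}\le\ep<1$ and let $v\in H^1(\cu_{n+1})$ solve $\nabla\cdot\a(\nabla v,x)=0$. Put $H:=1+3^{-n}\inf_b\|v-b\|_{\cu_{n+1}}$. Then the solution $\bar v\in v+H_0^1(\cu_n)$ of $\nabla\cdot\ahom(\nabla\bar v)=0$ satisfies
\[
3^{-n}\|v-\bar v\|_{\cu_n}\le C\ep^\kappa H^2+C\mathcal E^{1/2},\qquad
\mathcal E=\mathcal E(n,m,\ep):=\sum_{p\in\mathcal N_\ep}\avg_QJ(Q,p),
\]
where $Q$ ranges over the $m$-cubes in $\cu_n$.
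\end{proposition}

\begin{proposition}[Concentration]\label{p.conc}
Let $\delta\in(0,1)$, $t\ge1$ and $0\le m\le n$. For each $m$-cube $Q\subseteq\cu_n$, let $\xi_Q\in[0,1]$ be $\F_Q$-measurable with $\E[\xi_Q]\le\delta$. If $3^{n-m}\ge C\delta^{-4}\omega(t)$, then
\[
\P\big[\avg\nolimits_Q\xi_Q>5\delta\big]\le e^{-t}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{t.lip}}
In the first two steps we take $K_0\le1$ and $M=1$.

\smallskip
\emph{Step 1. The good event.} With $\kappa$ as in Proposition \ref{p.rate}, let $K:=(2d+4)(4+1/\kappa)+2$ and $\ep_i:=\ep_03^{-i/(2K)}$ for $i\ge0$. The constant $\ep_0\in(0,1)$ is chosen in Step 2. We claim that for each $t\ge1$ there are an integer $n_0\ge0$ with $3^{n_0}\le C\ep_0^{-K}\omega(t)$, and integers $m_i$ with $3^{m_i-n_0-i}\le\ep_i$, such that
\begin{equation}\label{e.good}
\P\big[\mathcal E(n_0+i,m_i,\ep_i)\le C\ep_i^2\ \text{ for all }i\ge0\big]\ge1-e^{-t}.
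\end{equation}

Let $\delta_i:=\ep_i^{2d+4}$. By Proposition \ref{p.rate}, there is $m_i$ with $3^{m_i}\le C\delta_i^{-1/\kappa}$ such that, for $m_i$-cubes $Q$ and $p\in\mathcal N_{\ep_i}$, the variables $c\ep_i^2J(Q,p)$ lie in $[0,1]$ and have mean at most $\delta_i$. Put
\[
t_i:=t+i+1+\log\#\mathcal N_{\ep_i}\le C(1+i)\ep_i^{-1}t.
\]
Then
\[
3^{m_i}\delta_i^{-4}\omega(t_i)\le C(1+i)^2\ep_i^{-K}\omega(t)\le C3^i\ep_0^{-K}\omega(t).
\]
So we can choose $n_0$ of the stated size such that Proposition \ref{p.conc} applies with $(n_0+i,m_i,\delta_i,t_i)$ for every $i$. Since $\#\mathcal N_{\ep_i}\le C\ep_i^{-2d}$, a union bound over $p$ and $i$ gives \eqref{e.good}.

\smallskip
\emph{Step 2. The Campanato iteration.} We show that on the event in \eqref{e.good}, every solution satisfying \eqref{e.M} with $M=1$ obeys
\begin{equation}\label{e.lip1}
\|\nabla u\|_{B_r}\le C\quad\text{for }3^{n_0}\le r\le R/2.
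\end{equation}
Let $N$ be the largest integer with $\cu_{N+1}\subseteq B_R$. If $N<n_0$, then \eqref{e.lip1} is the Caccioppoli inequality, so assume $N\ge n_0$. Define
\[
H_n:=3^{-n}\inf_{b\in\R}\|u-b\|_{\cu_n},\quad
E_n:=3^{-n}\inf_{l\text{ affine}}\|u-l\|_{\cu_n},\quad
f_n:=3^n\|f\|_{\cu_{n+1}}.
\]
We have $H_{N+1}\le C$ and $f_n\le C3^{(n-N)(1-d/p_0)}$.

For $n_0\le n\le N$, the solution $v\in u+H_0^1(\cu_{n+1})$ of the equation with $f=0$ satisfies $3^{-n}\|u-v\|_{\cu_{n+1}}\le Cf_n$. Proposition \ref{p.approx} thus gives a solution $\bar v$ of the homogenized equation in $\cu_n$ with
\[
e_n:=3^{-n}\|u-\bar v\|_{\cu_n}\le C\ep_{n-n_0}^\kappa(1+H_{n+1})^2+Cf_n.
\]
For each affine $l$, the function $\bar v-l$ and its difference quotients solve linear uniformly elliptic equations. By the Caccioppoli and De Giorgi--Nash estimates, there is $k(d,\lambda)\ge1$ such that $E_{n-k}(\bar v)\le\frac12E_n(\bar v)$. Hence $E_{n-k}\le\frac12E_n+Ce_n$. Summation gives
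\[
\sum_{j=n}^{N+1}E_j\le C+C\sum_{j=n+1}^Ne_j\qquad(n_0\le n\le N+1).
\]
The slopes of the optimal affine functions in $\cu_j$ and $\cu_{j-1}$ differ by at most $CE_j$. Therefore $H_n\le C+C\sum_{j=n}^{N+1}E_j$, and so
\[
H_n\le C_1+C_1\sum_{j=n+1}^N\ep_{j-n_0}^\kappa(1+H_{j+1})^2,
\]
with $C_1$ independent of $\ep_0$. Fix $\ep_0$ so small that $(1+2C_1)^2\sum_i\ep_i^\kappa\le1$. Downward induction gives $H_n\le2C_1$ for $n_0\le n\le N+1$. The Caccioppoli inequality now yields \eqref{e.lip1}.

\smallskip
\emph{Step 3. General $M$.} For each $k\in\Z$ with $2^k\ge K_0$, the field $2^{-k}\a(2^kp,x)$ satisfies our hypotheses with $K_0\le1$ and the other constants unchanged. Let $\Omega_k(t)$ be the corresponding event in \eqref{e.good}. Let $T$ be the least positive integer such that $\Omega_k(T+1+2\log(2+|k|))$ holds for all these $k$. As $\sum_{k\in\Z}(2+|k|)^{-2}\le e$, we have $\P[T>t]\le e^{-t}$ for integers $t\ge1$. Thus $\X:=C\omega(T)$ satisfies \eqref{e.tail}.

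Given $M$, choose $k$ with $2^{k-1}<M\le2^k$ and apply \eqref{e.lip1} to $2^{-k}u$. This proves \eqref{e.lip}, because
\[
\omega\big(T+1+2\log(2+|k|)\big)\le C\omega(T)+C\omega\big(\log(3+|\log M|)\big).
\]
The proof is complete. \qed

\section{The subadditive quantity}\label{s.sub}

\subsection{Basic properties}
We omit $x$ from the notation. The function $G$ is nonnegative, has a Lipschitz gradient, and is uniformly convex in $q$ with minimum zero at $\a(p)$. Consequently
\begin{equation}\label{e.G}
c|q-\a(p)|^2\le G(p,q)\le C|q-\a(p)|^2,\qquad|\nabla G|^2\le CG.
\end{equation}
In particular,
\begin{equation}\label{e.Gcomp}
G(Z')\le CG(Z)+C|Z-Z'|^2\quad\text{for }Z,Z'\in\R^{2d}.
\end{equation}
We also need the inequality
\begin{equation}\label{e.key}
G\le-\nabla_pG\cdot\nabla_qG.
\end{equation}
To prove it, let $(q^*,p^*):=\nabla F(p,q)$. By convexity,
\[
p^*\cdot\a(p^*)=F(p^*,\a(p^*))\ge F(p,q)+q^*\cdot(p^*-p)+p^*\cdot(\a(p^*)-q).
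\]
This rearranges to $G(p,q)\le-(q^*-q)\cdot(p^*-p)$, which is \eqref{e.key}.

Every competitor $W'=(p+\nabla\phi,q+\h)$ in \eqref{e.J} satisfies $\fint_QG(W')=\fint_QF(W')-p\cdot q$. The problem is therefore uniformly convex. It has a unique minimizer $W=W(Q,p,q)$, and
\begin{equation}\label{e.quad}
\|W'-W\|_Q^2\le C\Big(\fint_QG(W')-J(Q,p,q)\Big).
\end{equation}
Taking $W'=(p,q)$ gives $J+\|W\|_Q^2\le C(1+|p|^2+|q|^2)$. By Jensen's inequality, $(p,q)\mapsto J(Q,p,q)+p\cdot q$ is uniformly convex, with the same constant as $F$.

The Euler--Lagrange equation says that $\nabla F(W)$ is orthogonal to $\nabla H_0^1(Q)\times\Lso(Q)$. Subtracting two such equations and testing with the difference of the two pairs $(\nabla\phi,\h)$ gives
\begin{equation}\label{e.Wlip}
\|W(Q,p,q)-W(Q,p,q')\|_Q\le C|q-q'|.
\end{equation}
The Euler--Lagrange equation also shows that
\begin{equation}\label{e.EL}
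\nabla\cdot\big(\nabla_pG(W)\big)=0\ \text{ in }Q,\qquad\nabla_qG(W)\in\nabla H^1(Q).
\end{equation}

\subsection{Proof of Proposition \ref{p.rate}}
The only consequence of mixing that we use is the following bound, proved in Section \ref{ss.split}. If $Q$ ranges over finitely many $m$-cubes, $m\ge0$, and $X_Q$ is centered and $\F_Q$-measurable, then
\begin{equation}\label{e.var}
\E\Big[\Big|\sum_QX_Q\Big|^2\Big]\le C\sum_Q\E[|X_Q|^2].
\end{equation}

Fix $p$ and put $B^2:=1+|p|^2$. The function $e_n(q):=\E[J(\cu_n,p,q)]$ is uniformly convex in $q$. It is nonincreasing in $n$, since competitors on subcubes can be glued. Let $q_n$ be its minimizer, so that $|q_n|\le CB$. For $n\ge0$ set
\[
D_n:=e_n(q_n),\qquad D_{-1}:=D_0+B^2,\qquad\tau_n:=D_{n-1}-D_n,\qquad T_n:=\sum_{k=0}^n3^{k-n}\tau_k.
\]
Let $W_n$ be the field equal to $W(Q,p,q_n)$ on each $n$-cube $Q$. Put $V_n:=\nabla_qG(W_n)$ and $V_{-1}:=0$.

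\smallskip
\emph{Step 1. Comparison of successive scales.} For $k\ge1$, the field $W_{k-1}$ is a competitor for $J(\cu_k,p,q_{k-1})$. By \eqref{e.quad}, \eqref{e.Wlip} and the uniform convexity of $e_k$,
\begin{equation}\label{e.succ}
\E\big[\|W_k-W_{k-1}\|_{\cu_k}^2\big]\le C\big(e_{k-1}(q_{k-1})-e_k(q_{k-1})\big)+C|q_k-q_{k-1}|^2\le C\tau_k.
\end{equation}
Hence $\E[\|V_k-V_{k-1}\|^2_{\cu_k}]\le C\tau_k$ for all $k\ge0$.

The function $q\mapsto\E[\fint_{\cu_k}G(W_k+(0,q-q_k))]$ lies above $e_k$ and equals $\min e_k$ at $q_k$. Its derivative vanishes there, that is, $\E[\fint_{\cu_k}V_k]=0$. So the mean of $V_k-V_{k-1}$ on a $k$-cube $Q$ is centered and $\F_Q$-measurable. Use \eqref{e.var} if $m\ge k$ and Jensen's inequality if $m<k$. For $0\le k,m\le n$, this gives
\begin{equation}\label{e.avgs}
\E\big[\|(V_k-V_{k-1})_m\|_{\cu_n}^2\big]\le C\tau_k\min\{1,3^{-(m-k)d}\}.
\end{equation}

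\smallskip
\emph{Step 2. Flatness.} By \eqref{e.EL}, we have $V_n=\nabla v$ in $\cu_n$ for some $v$ of mean zero. The multiscale Poincar\'e inequality \cite[Chapter 1]{AKM} states that every $v\in H^1(\cu_n)$ of mean zero satisfies
\[
\|v\|_{\cu_n}\le C\|\nabla v\|_{\cu_n}+C\sum_{m=0}^n3^m\|(\nabla v)_m\|_{\cu_n}.
\]
Write $V_n=\sum_{k=0}^n(V_k-V_{k-1})$. Using \eqref{e.avgs}, $d\ge2$ and $\|V_n\|^2_{\cu_n}\le C\tau_0$, we obtain
\begin{equation}\label{e.flat}
3^{-n}\,\E\big[\|v\|_{\cu_n}^2\big]^{1/2}\le C\sum_{k=0}^n(n-k+1)3^{k-n}\tau_k^{1/2}\le CT_n^{1/2}.
\end{equation}

\smallskip
\emph{Step 3. We show that $D_n\le CT_n$.} This is clear for $n=0$. For $n\ge1$, take $0\le\eta\in C_c^\infty(\cu_n)$ with $\eta=1$ on $\cu_{n-1}$ and $|\nabla\eta|\le C3^{-n}$. By \eqref{e.key}, \eqref{e.EL} and \eqref{e.G},
\begin{align*}
\fint_{\cu_n}\eta\,G(W_n)&\le-\fint_{\cu_n}\eta\,\nabla_pG(W_n)\cdot\nabla v
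=\fint_{\cu_n}v\,\nabla\eta\cdot\nabla_pG(W_n)\\
&\le C3^{-n}\|v\|_{\cu_n}\,J(\cu_n,p,q_n)^{1/2}.
\end{align*}
Together with \eqref{e.Gcomp}, \eqref{e.succ} and \eqref{e.flat}, this gives
\[
D_n\le D_{n-1}\le C\,\E\Big[\fint_{\cu_{n-1}}G(W_n)\Big]+C\tau_n\le C(T_nD_n)^{1/2}+CT_n.
\]
The claim follows.

\smallskip
\emph{Step 4. Conclusion.} For $z\in(1,2]$ and $L\ge0$, Step 3 and a summation by parts give
\[
\sum_{n=0}^Lz^nD_n\le C\sum_{k=0}^Lz^k\tau_k\le CD_{-1}+C(z-1)\sum_{k=0}^Lz^kD_k.
\]
Taking $z$ close to $1$, we get $D_n\le CB^23^{-\kappa n}$. Since $|q_{n+1}-q_n|^2\le CD_n$, the sequence $q_n$ has a limit $\ahom(p)$, and $|q_n-\ahom(p)|^2\le CB^23^{-\kappa n}$. By \eqref{e.Gcomp},
\[
e_n(\ahom(p))\le CD_n+C|q_n-\ahom(p)|^2\le CB^23^{-\kappa n}.
\]
Finally, $\lim_n\E[J(\cu_n,p,q)]+p\cdot q$ is uniformly convex, is at least $p\cdot q$, and equals $p\cdot q$ on the graph of $\ahom$. Evaluating it at the midpoint of two points $(p,q)$ and $(p',q')$ of this graph gives
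\[
(q-q')\cdot(p-p')\ge\tfrac1{2\Lambda}\big(|p-p'|^2+|q-q'|^2\big).
\]
Thus $\ahom$ is Lipschitz and uniformly monotone. \qed

\subsection{Proof of Proposition \ref{p.approx}}
All norms and averages are over $\cu_n$.

\smallskip
\emph{Step 1. Discretization of $\nabla\bar v$.} By the Caccioppoli inequality and the interior and global Meyers estimates, $\|\nabla v\|_{2+\delta}+\|\nabla\bar v\|_{2+\delta}\le CH$ for some $\delta(d,\lambda)\in(0,1]$. Let $U$ be the union of the $m$-cubes in $\cu_n$ at distance at least $\ep^{1/2}3^n$ from $\partial\cu_n$. The Caccioppoli inequality for difference quotients gives $\|\mathbf 1_U\nabla^2\bar v\|\le CH\ep^{-1/2}3^{-n}$. Use the Poincar\'e inequality on each cube of $U$, and H\"older's inequality on $\cu_n\setminus U$, which has relative measure at most $C\ep^{1/2}$. The result is $\|\nabla\bar v-(\nabla\bar v)_m\|\le C\ep^{\kappa}H$.

Let $P(x)$ be a point of $\mathcal N_\ep$ nearest to $(\nabla\bar v)_m(x)$, chosen constant on each $m$-cube. Then $|P|\le2|(\nabla\bar v)_m|$ and
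\[
|P-(\nabla\bar v)_m|\le C\ep+\ep^{\delta/2}|(\nabla\bar v)_m|^{1+\delta/2}.
\]
After decreasing $\kappa$, we therefore have
\begin{equation}\label{e.P}
\|P\|\le CH,\qquad\|P-\nabla\bar v\|\le C\ep^{2\kappa}H^2.
\end{equation}

\smallskip
\emph{Step 2. Monotonicity.} On each $m$-cube $Q$, write $W(Q,P,\ahom(P))=(P+\nabla\phi,\ahom(P)+\h)$. Then $\phi\in H^1_0(\cu_n)$ and $3^{-n}\|\phi\|\le C3^{m-n}\|\nabla\phi\|\le C\ep H$. By \eqref{e.G}, the field
\[
\mathbf r:=\ahom(P)+\h-\a(P+\nabla\phi,\cdot)
\]
satisfies $\|\mathbf r\|^2\le C\mathcal E$. Let $\g:=\a(\nabla v,\cdot)$ and $\mathbf w:=\nabla v-P-\nabla\phi$. On each $Q$, the field $\h$ is orthogonal to $\mathbf w$, and $\nabla\phi$ is orthogonal to $\g-\ahom(P)$. Hence
\[
\lambda^{-1}\|\mathbf w\|^2-\|\mathbf r\|\|\mathbf w\|\le\fint(\g-\ahom(P)-\h)\cdot\mathbf w=\fint(\g-\ahom(P))\cdot(\nabla v-P).
\]
The last integral vanishes if $P$ is replaced by $\nabla\bar v$, because $v-\bar v\in H_0^1(\cu_n)$. By \eqref{e.P} it is at most $C\ep^{2\kappa}H^3$. It follows that $\|\nabla(v-\bar v-\phi)\|\le C\ep^\kappa H^2+C\mathcal E^{1/2}$. The Poincar\'e inequality completes the proof. \qed

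\section{Consequences of the mixing conditions}\label{s.mix}

\subsection{Maximal correlations}
The following lemma is due to Bradley \cite{B93}. We include the short proof.

\begin{lemma}\label{l.bradley}
If {\rm(P2)} holds and $\alpha(D)\to0$, then $\rho(D)\le2\pi\alpha(D)$ for all $D>0$.
\end{lemma}

\begin{proof}
By density, it suffices to bound $r:=\E[XY]\ge0$ when $X$ and $Y$ are centered, have unit variance, take finitely many values, and are measurable with respect to $\F_U$ and $\F_V$ for bounded sets at distance at least $D$.

Let $(X_i,Y_i)$, $1\le i\le k$, be the translates of $(X,Y)$ by $iLe_1$. For large integers $L$, the events $\{\sum X_i>0\}$ and $\{\sum Y_i>0\}$ depend on sets at distance at least $D$, so their covariance is at most $\alpha(D)$. As $L\to\infty$, the joint law of the pairs converges to the product law. The same bound thus holds for independent copies. Let $k\to\infty$. The central limit theorem and the formula for Gaussian quadrant probabilities give $\frac1{2\pi}\arcsin r\le\alpha(D)$.
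\end{proof}

\subsection{Random splitting}\label{ss.split}
The variance bound in the next lemma is from \cite{B92}.

\begin{lemma}\label{l.split}
Let $X_1,\dots,X_N$ be centered, square integrable random variables with sum $S$. Suppose that, for every set $I$ of indices, the maximal correlation of $(X_i)_{i\in I}$ and $(X_i)_{i\notin I}$ is at most $\rho_0<1$. Then $\E[S^2]\le\frac{1+\rho_0}{1-\rho_0}\sum\E[X_i^2]$. If moreover $|X_i|\le1$, then
\[
\E[e^{sS}]\le\exp\Big(\frac{2s^2N}{1-\rho_0}\Big)\quad\text{whenever }s^2N\le1-\rho_0.
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be independent uniform signs, and let $\langle\cdot\rangle$ denote the average over them. Put $T:=\sum\sigma_iX_i$ and $S_\pm:=\frac12(S\pm T)$. For fixed signs, $S_+$ and $S_-$ depend on complementary sets of indices. Thus
\[
\E[S^2-T^2]=4\E[S_+S_-]\le2\rho_0\E[S_+^2+S_-^2]=\rho_0\E[S^2+T^2].
\]
Averaging over the signs gives the first claim.

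Let $L(s):=\E[e^{sS}]$, $g_\pm:=e^{sS_\pm}$ and $b:=s^2N/2$. Then
\[
L(s)=\E[g_+g_-]\le\frac12\sum_\pm\big(\E[g_\pm]^2+\rho_0\var g_\pm\big)
=\frac12\sum_\pm\big((1-\rho_0)\E[g_\pm]^2+\rho_0\E[g_\pm^2]\big).
\]
With $(X_i')$ an independent copy of the family $(X_i)$, and $S'$ its sum,
\begin{align*}
\langle\E[g_\pm^2]\rangle&=\E\Big[e^{sS}\prod_i\cosh(sX_i)\Big]\le e^bL(s),\\
\langle\E[g_\pm]^2\rangle&=\E\Big[e^{s(S+S')/2}\prod_i\cosh\frac{s(X_i+X_i')}2\Big]\le e^bL(s/2)^2.
\end{align*}
Hence $(e^{-b}-\rho_0)L(s)\le(1-\rho_0)L(s/2)^2$. Since $y:=b/(1-\rho_0)\le\frac12$, we have $e^{-b}-\rho_0\ge(1-\rho_0)(1-y)\ge(1-\rho_0)e^{-2y}$. Therefore
\[
\log L(s)\le\frac{s^2N}{1-\rho_0}+2\log L(s/2).
\]
Iterate this inequality, and note that $2^k\log L(2^{-k}s)\to s\E[S]=0$.
\end{proof}

Under (M), the $m$-cubes can be divided into at most $(D_0+2)^d$ classes, such that distinct cubes of one class are at distance at least $D_0$. Lemma \ref{l.split} applies within each class. In particular, this proves \eqref{e.var}.

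\subsection{Proof of Proposition \ref{p.conc}}
\emph{The case $\gamma\le d/2$.} Let $N:=3^{(n-m)d}$. Apply Lemma \ref{l.split} to the variables $\xi_Q-\E[\xi_Q]$ in each class, with $s^2=(1-\rho_0)/N$. Markov's inequality and a union bound give
\[
\P\big[\avg\nolimits_Q\xi_Q>2\delta\big]\le C\exp(-c\delta\sqrt N).
\]
This is at most $e^{-t}$ if $3^{n-m}\ge C(t/\delta)^{2/d}$.

\smallskip
\emph{The case $\gamma>d/2$.} Let $L$ be the least integer with $3^{Ld}\ge t/\delta$, and let $b:=n-L$. The hypothesis ensures that $b\ge m$. For $0\le i<L$, define
\[
g_i:=\big(3^d+\log(4\cdot3^dC_4/\delta)\big)^{1/\gamma}\,3^{id/\gamma}.
\]
Discard the $m$-cube $Q$ if, for some $i<L$, it lies at distance less than $g_i$ from the boundary of the $(b+i)$-cube containing it. The fraction of discarded cubes is at most
\[
C\sum_{i<L}(g_i+3^m)3^{-b-i}\le C\delta^{-1}3^{m-n}\,3^L\sum_{i<L}3^{i(d/\gamma-1)}\le C\delta^{-1}3^{m-n}\omega(t/\delta)\le\delta.
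\]

For a $(b+i)$-cube $Q'\subseteq\cu_n$, let $S(Q')\in[0,3^{id}]$ be $3^{-(b-m)d}$ times the sum of $\xi_Q$ over the remaining cubes $Q\subseteq Q'$. If $i=0$, then $\log\E[e^{S(Q')}]\le2\delta$, because $e^y\le1+2y$ on $[0,1]$.

Next recall the standard inequality \cite[Lemma A.1]{AM}
\[
\E\Big[\prod_{j\le k}X_j\Big]\le\prod_{j\le k}\E[X_j]+4k\,\alpha(D)\prod_{j\le k}\|X_j\|_\infty,
\]
valid for variables which depend on sets at mutual distance at least $D$. Apply it with $D=g_i$ to the $3^d$ children $Q'$ of a $(b+i+1)$-cube $Q''$. The error term is at most $4\cdot3^dC_4\exp(3^{(i+1)d}-g_i^\gamma)\le\delta$. As all the expectations are at least one,
\[
\log\E[e^{S(Q'')}]\le\sum_{Q'}\log\E[e^{S(Q')}]+\delta.
\]
Summing over the tree of cubes gives $\log\E[e^{S(\cu_n)}]\le3\delta3^{Ld}$. Therefore
\[
\P[S(\cu_n)>4\delta3^{Ld}]\le\exp(-\delta3^{Ld})\le e^{-t}.
\]
It remains to note that $\avg_Q\xi_Q\le3^{-Ld}S(\cu_n)+\delta$. \qed

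\section{Optimality: the proof of Theorem \ref{t.opt}}\label{s.opt}

We use several times the theorem of Cs\'aki and Fischer (see \cite[Section 5]{B05}): if the $\sigma$-algebras $\mathcal A_i\vee\mathcal B_i$, $i\ge1$, are independent, then
\begin{equation}\label{e.tensor}
\rho\Big(\bigvee_i\mathcal A_i,\bigvee_i\mathcal B_i\Big)=\sup_i\rho(\mathcal A_i,\mathcal B_i).
\end{equation}
The main work is in the following proposition, which is proved in Sections \ref{ss.hide}--\ref{ss.crit}.

\begin{proposition}\label{p.cluster}
Let $0<\gamma\le d$. For all large $n$ there is a random set $S_n\subseteq\Z^d\cap\cu_n$ such that, with constants depending only on $(d,\gamma)$:
\begin{enumerate}
\item[(a)] $\P[S_n\ne\emptyset]\le3^{-2dn}$;
\item[(b)] $\rho(S_n\cap U,S_n\cap V)\le C\exp(-c\dist(U,V)^\gamma)$ for all $U,V\subseteq\Z^d\cap\cu_n$;
\item[(c)] $\P[\#S_n\ge(1-\delta)3^{nd}]\ge\exp(-C\delta^{-1}\Psi(3^n))$ for all $\delta\in(0,1)$.
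\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{t.opt}}
We start from the example of Meyers \cite{Me}. With $\hat x:=x/|x|$, let
\[
A_*(x):=\hat x\otimes\hat x+\frac{2d-3}{4(d-1)}(\mathrm{Id}-\hat x\otimes\hat x),\qquad u_R(x):=(R/|x|)^{1/2}x_1.
\]
Then $\frac14\le A_*\le1$ and $\nabla\cdot A_*\nabla u_R=0$. Moreover $|\nabla u_R|$ is comparable to $(R/|x|)^{1/2}$, so $\|\nabla u_R\|_{3,B_R}\le C$.

\smallskip
\emph{Step 1. The linear field.} We construct a stationary symmetric field $A$, with $\frac14\le A\le1$ and $\rho(D)\le C\exp(-D^\gamma)$, such that for each $\eta>0$ and all large $n$,
\begin{equation}\label{e.pattern}
\P\big[\|A-A_*\|_{6,\cu_n}\le\eta\big]\ge\exp\big(-C(\eta)\Psi(3^n)\big).
\end{equation}
Since $\alpha\le\rho$, this field satisfies (P4).

If $\gamma>d$, set $A:=A_*(\theta_z)$ on $z+\cu_0$, where the $\theta_z$, $z\in\Z^d$, are independent and uniform on the unit sphere. To get \eqref{e.pattern}, require $|\theta_z-\hat z|\le c\eta$ for all $z\neq0$ in $\Z^d\cap\cu_n$.

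If $\gamma\le d$, take independent copies $S_{n,y}$ of $y+S_n$, for all large $n$ and all $y\in\Z^d$. By (a), each $z\in\Z^d$ almost surely belongs to finitely many of them. For $x\in z+\cu_0$, set $A(x):=A_*(x-y)$, where $(n,y)$ is the lexicographically largest pair with $z\in S_{n,y}$. Set $A(x):=\mathrm{Id}$ if there is no such pair. This field is stationary, and $\rho(D)\le C\exp(-cD^\gamma)$ by (b) and \eqref{e.tensor}.

By (a), for large $n$, with probability at least $\frac12$ no set $S_{n',y}$ with $n'\ge n$ and $(n',y)\ne(n,0)$ meets $\cu_n$. This event is independent of $S_{n,0}$, and on it $A=A_*$ in $S_{n,0}+\cu_0$. So (c) implies \eqref{e.pattern}. Replacing $A$ by $A(3^k\,\cdot)$, for a fixed large $k$, preserves \eqref{e.pattern} and makes the constant $c$ in the mixing rate at least one.

\smallskip
\emph{Step 2. Proof of (i).} Let $L\ge2$ be large and $\eta:=L^{-d}$. Given $r$, choose $n$ such that $R:=3^n/2\in[Lr,3Lr]$. On the event in \eqref{e.pattern}, H\"older's inequality gives $\|(A-A_*)\nabla u_R\|_{B_R}\le C\eta$. The solution $u\in u_R+H_0^1(B_R)$ then satisfies $\|\nabla(u-u_R)\|_{B_R}\le C\eta$. Consequently
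\[
c\le M(u)\le C,\qquad\|\nabla u\|_{B_r}\ge cL^{1/2}-CL^{d/2}\eta.
\]
If $L$ is large in terms of $C_*$, then $u$ is bad at radius $r$. For $r=c\,\omega(t)$, with $c$ small and $t$ large, we have $C(\eta)\Psi(3^n)\le t$. This proves (i).

\smallskip
\emph{Step 3. Proof of (ii).} Let $A_k$, $k\ge1$, be independent copies of $A$. Define $\widetilde A(s,x):=A_k(x)$ for $|s-10k^2|\le k$ and $\widetilde A(s,x):=A_1(x)$ for $s\le9$. Interpolate linearly in $s$ across the gaps, which have length at least $27$. Set
\[
\a(p,x):=\widetilde A\big(\big|\log|p|\big|,x\big)\,p,\qquad\a(0,x):=0.
\]
Its Jacobian in $p$ differs from $\widetilde A$ by at most $\frac1{27}$, so (P1) holds with $\lambda=5$. Condition (P4) follows from \eqref{e.tensor}.

Consider the event of Step 2 for the field $A_k$, with $t=\log k$. These events are independent and have probability at least $1/k$. Almost surely, infinitely many of them occur. Let $M_k:=\exp(\pm10k^2)$. Then $M_k^{-1}\a(M_k\nabla u_R,\cdot)=A_k\nabla u_R$ wherever $e^{-k}\le|\nabla u_R|\le e^k$. For large $k$, this covers $B_R$ except for a ball of radius $Ce^{-2k}R$. On the $k$th event, for large $k$, we thus have
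\[
\big\|M_k^{-1}\a(M_k\nabla u_R,\cdot)-A_*\nabla u_R\big\|_{B_R}\le C\eta.
\]
By monotonicity, as in Step 2, the solution $u\in M_ku_R+H_0^1(B_R)$ is bad at radius $c\,\omega(\log k)$, and $M(u)$ is comparable to $M_k$. Since $\log|\log M(u)|\le3\log k$ for large $k$, this proves (ii). \qed

\subsection{Hiding a variable behind noise}\label{ss.hide}
Both constructions of $S_n$ have the form
\begin{equation}\label{e.S}
S_n:=\Big\{z\in\Z^d\cap\cu_n:\ \tau(z)>\sum_{j=0}^{k-1}Y_{Q_j(z)}\Big\}.
\end{equation}
Here $k\le n$, the random function $\tau$ is constant on $k$-cubes, and $Q_j(z)$ is the $j$-cube containing $z$. The variables $Y_Q\ge0$ are independent of each other and of $\tau$.

Fix $j<k$ and let $O:=(\tau|_Q-Y_Q)_Q$, where $Q$ ranges over the $j$-cubes in $\cu_n$. Suppose that
\begin{equation}\label{e.hide}
\E\big[\E[g(O)\mid\tau]^2\big]\le\ep_j\,\E[g(O)^2]
\end{equation}
for every bounded measurable $g$ which vanishes when all the coordinates of $O$ are nonpositive. Suppose also that $\ep:=\P[S_n\ne\emptyset]\le\frac12$. We claim that
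\begin{equation}\label{e.rhoS}
\rho(S_n\cap U,S_n\cap V)\le2(\ep_j+\ep)\quad\text{if }\dist(U,V)>\sqrt d\,3^j.
\end{equation}

Indeed, let $g_U$ and $g_V$ be functions of $S_n\cap U$ and $S_n\cap V$. Subtracting constants, we may assume that they vanish on the empty set. Condition on the noise at all levels other than $j$. Then $g_U$ and $g_V$ become functions of $O$ to which \eqref{e.hide} applies. They are independent given $\tau$, because no $j$-cube meets both $U$ and $V$. The Cauchy--Schwarz inequality gives $|\E[g_Ug_V]|\le\ep_j\E[g_U^2]^{1/2}\E[g_V^2]^{1/2}$. Also $\E[g_U]^2\le\ep\E[g_U^2]$, so that $\E[g_U^2]\le2\var g_U$, and likewise for $g_V$. This proves \eqref{e.rhoS}.

We check \eqref{e.hide} in the following way. Let $\tau$ take countably many values $t$, with weights $\nu(t)>0$ which need not be summable. Let $\Pi_t$ be the density of $O$ given $\tau=t$, with expectation $\E_t$. Assume that the density $\mu:=\sum_t\nu(t)\Pi_t$ is finite, and put $\psi_t:=\nu(t)^{1/2}\Pi_t/\mu$. In the Hilbert space $L^2(\mu)$, inequality \eqref{e.hide} reads
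\begin{equation}\label{e.bessel}
\sum_t\langle g,\psi_t\rangle^2\le\ep_j\|g\|^2.
\end{equation}
Since $\nu(t')\Pi_{t'}\le\mu$ for every $t'$, we have, for all $t$ and $t'$,
\begin{equation}\label{e.gram}
0\le\langle\psi_t,\psi_{t'}\rangle\le\Big(\frac{\nu(t)}{\nu(t')}\Big)^{1/2},\qquad
\|\psi_t\|^2\le\E_t\Big[\min\Big\{1,\frac{\nu(t)\Pi_t(O)}{\nu(t')\Pi_{t'}(O)}\Big\}\Big].
\end{equation}

\subsection{Proof of Proposition \ref{p.cluster} for \texorpdfstring{$\gamma<d$}{gamma<d}}
In \eqref{e.S}, take $k=n$ and let $\tau+3^{n\gamma}$ be a standard exponential variable. Then $\ep\le\exp(-3^{n\gamma})$, which gives (a).

\smallskip
\emph{Step 1. The noise.} Fix $j<n$ and write $h:=2\cdot3^{j\gamma}$, $N:=3^{(n-j)d}$ and $\vartheta:=h/N$. Let $L:=C_0(1+\vartheta^{-1/2})$, with $C_0$ a large universal constant. Let $i_0$ be the least integer with $(3/2)^{i_0}\ge N+1$. Define weights
\[
w_i:=(i+1)^2e^{-i/L}\quad(i\ge0),\qquad
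w_{-i}:=\exp\big(-(1+\vartheta)((3/2)^i-1)\big)\quad(0\le i\le i_0).
\]
Their sum is at least $\max\{1,cL^3\}$. Let $(\pi_i)$ be the normalized weights. For each $j$-cube $Q$, let $Y_Q=h(i+i_0)$ with probability $\pi_i$. Then
\begin{equation}\label{e.EY}
N\pi_{-i_0}\le e^{-h},\qquad\E[Y_Q]\le h(i_0+CL)\le C\big(h\log(2N)+\sqrt{Nh}\big).
\end{equation}
For $i\ge1$ we have $|w_i/w_{i-1}-1|\le3/i+1/L$, so $\sum_{i\ge1}(w_i-w_{i-1})^2/w_{i-1}\le CL$. For the other indices, where the weights are increasing,
\[
\sum_{0\le i<i_0}\frac{w_{-i}^2}{w_{-i-1}}=\sum_{0\le i<i_0}\exp\Big((1+\vartheta)\big(1-\tfrac12(3/2)^i\big)\Big)\le Ce^{\vartheta/2}.
\]
Hence
\begin{equation}\label{e.chi}
\chi:=\sum_{i>-i_0}\frac{\pi_i^2}{\pi_{i-1}}\le1+\sum_{i>-i_0}\frac{(\pi_i-\pi_{i-1})^2}{\pi_{i-1}}\le1+CL^{-2}e^{\vartheta/2}\le e^{\vartheta/2}.
\end{equation}
The last inequality holds for large $C_0$, since $L^{-2}\le C_0^{-2}\min\{1,\vartheta\}$.

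\smallskip
\emph{Step 2. Proof of (b).} In \eqref{e.hide} we have $g(O)=0$ whenever $\tau\le0$. We may thus replace the law of $\tau$, on both sides, by the measure $e^{-t}\,dt$ on $\R$. Decomposing this measure along the cosets of $h\Z$, it suffices to prove \eqref{e.bessel} for $\nu(t)=e^{-t}$ on a coset $t_0+h\Z$.

By \eqref{e.gram} and symmetry, $\langle\psi_t,\psi_{t'}\rangle\le e^{-|t-t'|/2}$. Next apply the second bound in \eqref{e.gram} with $t'=t-h$, treating separately the event that some $Y_Q$ is zero. By \eqref{e.EY} and \eqref{e.chi},
\[
\|\psi_t\|^2\le N\pi_{-i_0}+e^{-h}\chi^N\le2e^{-h/2}.
\]
The Gram matrix of $(\psi_t)$ therefore has row sums at most $Ce^{-h/2}$. Schur's test gives \eqref{e.bessel} with $\ep_j=C\exp(-3^{j\gamma})$. Now (b) follows from \eqref{e.rhoS}, applied with the largest $j<n$ such that $\sqrt d\,3^j<\dist(U,V)$. If there is no such $j$, then (b) is trivial.

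\smallskip
\emph{Step 3. Proof of (c).} Since $0<\gamma<d$, the bound \eqref{e.EY} gives
\[
b:=\sum_{j<n}\E[Y_{Q_j(0)}]\le C\sum_{j<n}\big((n-j)3^{j\gamma}+3^{nd/2}3^{j(\gamma-d)/2}\big)\le C\big(3^{n\gamma}+3^{nd/2}\big).
\]
Given $\tau>2b/\delta$, each site is missing from $S_n$ with probability at most $\delta/2$. So $\#S_n\ge(1-\delta)3^{nd}$ with conditional probability at least $\frac12$. As $\P[\tau>2b/\delta]=\exp(-3^{n\gamma}-2b/\delta)$, we obtain (c). \qed

\subsection{Proof of Proposition \ref{p.cluster} for \texorpdfstring{$\gamma=d$}{gamma=d}}\label{ss.crit}
Put
\[
m:=\lfloor n/5\rfloor,\quad k:=n-m,\quad K:=3^{kd},\quad I:=\Z^d\cap\cu_m,\quad\theta:=\#I=3^{md}.
\]
Then $\theta^4\le K$. The set $I$ indexes the $k$-cubes $3^kx+\cu_k$ in $\cu_n$.

\smallskip
\emph{Step 1. A cost for subsets of $I$.} For $E\subseteq I$ and $0\le j\le m$, let $\ell_j:=(j+1)^{-d}$ and
\[
\varphi_j(E):=\ell_j\big(|E+\cu_j|+\#E\big),\qquad\Gamma(E):=\min\sum_{j=0}^m\varphi_j(E_j).
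\]
The minimum is over partitions of $E$ into possibly empty sets $E_0,\dots,E_m$. The functions $\varphi_j$ and $\Gamma$ are monotone and subadditive. Adding a point to $E$ increases $\Gamma(E)$ by at least $\ell_m$, and
\begin{equation}\label{e.GI}
\Gamma(I)\le\varphi_m(I)\le C3^{md}m^{-d}.
\end{equation}

We claim that each nonempty piece of an optimal partition satisfies
\begin{equation}\label{e.piece}
c_03^{jd}\le\varphi_j(E_j)\le2\#E_j
\end{equation}
for some $c_0(d)>0$. Optimality and subadditivity give $\varphi_j(E_j)\le\varphi_{j'}(E_j)$ for every $j'$. The choice $j'=0$ gives the upper bound. The lower bound is clear for $j=0$. For $j\ge1$, let $v:=|E_j+\cu_{j-1}|\ge\#E_j$. By the Brunn--Minkowski inequality, $|E_j+\cu_j|\ge v+3^jv^{1-1/d}$. The choice $j'=j-1$ then yields
\[
3^jv^{1-1/d}\le2v\,(\ell_{j-1}/\ell_j-1)\le Cv/(j+1).
\]
Thus $\ell_jv\ge c3^{jd}$, and \eqref{e.piece} is proved.

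Multiplying the lower bound in \eqref{e.piece} by $\varphi_j(E_j)\ge\ell_j\#E_j$ gives $\varphi_j(E_j)^2\ge c\,\#E_j$. Hence, for some $c_1(d)\in(0,1]$,
\begin{equation}\label{e.sqrt}
\Gamma(E)\ge c_1(\#E)^{1/2}.
\end{equation}

\smallskip
\emph{Step 2. Separated sets.} Let $E,E'\subseteq I$ be at $\ell^\infty$-distance at least $3^i$, where $0\le i\le m$. We claim that
\begin{equation}\label{e.dich}
\begin{cases}
\Gamma(E)+\Gamma(E')=\Gamma(E\cup E')&\text{if }\Gamma(E\cup E')<c_03^{id},\\
\Gamma(E)+\Gamma(E')\le2\Gamma(E\cup E')-c3^{id}&\text{otherwise.}
\end{cases}
\end{equation}
For $j\le i$ and $P\subseteq E\cup E'$, we have $\varphi_j(P)=\varphi_j(P\cap E)+\varphi_j(P\cap E')$. In the first case, \eqref{e.piece} shows that an optimal partition of $E\cup E'$ uses only such levels $j$. The identity follows.

For the second case, let $P$ be a nonempty piece, of level $j$, in an optimal partition of $E\cup E'$. Put $\Sigma:=\Gamma(P\cap E)+\Gamma(P\cap E')$.
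\begin{itemize}
\item If $j\le i$, then $\Sigma\le\varphi_j(P)$.
\item If $j>i$ and $\ell_i\le\frac32\ell_j$, then $\Sigma\le\varphi_i(P)\le\frac32\varphi_j(P)$.
\item If $\ell_i>\frac32\ell_j$, then $j-i\ge c(j+1)$. By \eqref{e.piece}, $\ell_j\#P\ge c\ell_j3^{jd}\ge c3^{id}$. Thus $\Sigma\le\varphi_j(P\cap E)+\varphi_j(P\cap E')\le2\varphi_j(P)-\ell_j\#P\le2\varphi_j(P)-c3^{id}$.
\end{itemize}
In every case $\Sigma\le2\varphi_j(P)-c\min\{3^{id},\varphi_j(P)\}$. Summing over the pieces proves \eqref{e.dich}.

\smallskip
\emph{Step 3. Definition of $S_n$.} Let $C_1:=2/c_1$. For $0\le j<k$, set
\[
h_j:=\max\{3^{jd},2\theta^2\},\quad N_j:=3^{(k-j)d},\quad\sigma_j^2:=4C_1^2h_jN_j,\quad b_j:=4\sigma_j\sqrt{h_j}.
\]
Then $h_j\le K$ and $\sum_jb_j\le CK$. For a $j$-cube $Q$, let $Y_Q$ be a Gaussian variable of mean $b_j$ and variance $\sigma_j^2$, conditioned to lie in $[0,2b_j]$.

Let $T\le CK$ be the least multiple of $\theta$ larger than $C_1K+2\sum_jb_j$. A \emph{height function} is a map $t:I\to\{0,\theta,2\theta,\dots,T\}$. For large $n$ there are at most $e^{\theta^2}$ of them. Define
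\[
\Phi(t):=K\,\Gamma(\{t>0\})+\int_0^\infty\Gamma(\{t>y\})\,dy,\qquad
\nu(t):=\sum_{E\subseteq\{t<T\}}(-1)^{\#E}e^{-\Phi(t+\theta\mathbf 1_E)}.
\]
We have $\Phi(t+\theta\mathbf 1_E)\ge\Phi(t)+\theta\ell_m\#E$, and $(1+e^{-\theta\ell_m})^\theta\le\frac32$ for large $n$. Therefore
\begin{equation}\label{e.nu}
\tfrac12e^{-\Phi(t)}\le\nu(t)\le\tfrac32e^{-\Phi(t)}.
\end{equation}
Telescoping in each coordinate gives $\sum_{t'\ge t}\nu(t')=e^{-\Phi(t)}$. Since $\Phi(0)=0$, we see that $\nu$ is the law of a random height function $\zeta$, with $\P[\zeta\ge t]=e^{-\Phi(t)}$.

Define $S_n$ by \eqref{e.S}, with $\tau:=\zeta(x)-C_1K$ on $3^kx+\cu_k$. By \eqref{e.sqrt},
\[
\ep\le\P[\zeta\ne0]\le\theta e^{-c_1K}\le e^{-cK},
\]
which gives (a). If $\zeta\equiv T$, then $S_n=\Z^d\cap\cu_n$. By \eqref{e.GI}, this event has probability $e^{-(K+T)\Gamma(I)}\ge\exp(-C3^{nd}n^{-d})$, which gives (c).

\smallskip
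\emph{Step 4. Proof of (b) when $D:=\dist(U,V)>\sqrt d\,3^k$.} Let $U',V'\subseteq I$ index the $k$-cubes which meet $U$ and $V$. These sets are at $\ell^\infty$-distance at least $3^i$, for some $i\in[0,m]$ with $K3^{id}\ge cD^d$.

Identify functions on a subset $W\subseteq I$ with their extensions by zero. By inclusion--exclusion, the marginal $\nu_W$ of $\nu$ is given by the formula defining $\nu$, with $E$ restricted to subsets of $W$. In particular it satisfies \eqref{e.nu}. For height functions $s$ on $U'$ and $t$ on $V'$, the difference
\[
\Delta(s,t):=\nu_{U'\cup V'}(s+t)-\nu_{U'}(s)\nu_{V'}(t)
\]
is therefore a signed sum of at most $2^\theta$ terms $e^{-\Phi(s'+t')}-e^{-\Phi(s')-\Phi(t')}$. Here $s'\ge s$ and $t'\ge t$ are supported in $U'$ and $V'$.

If $\Gamma(\{s'+t'>0\})<c_03^{id}$, the first case of \eqref{e.dich} applies to all the level sets, and the term vanishes. Otherwise, subadditivity, monotonicity and the second case of \eqref{e.dich} show that the term lies between zero and
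\[
e^{-\Phi(s'+t')}\le\exp\big(-\tfrac12\Phi(s)-\tfrac12\Phi(t)-cK3^{id}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{e.nu},
\[
\rho(\zeta|_{U'},\zeta|_{V'})^2\le\sum_{s,t}\frac{\Delta(s,t)^2}{\nu_{U'}(s)\nu_{V'}(t)}\le4^{\theta+1}e^{\theta^2}e^{-2cK3^{id}}\le e^{-cK3^{id}}
\]
for large $n$. The noise variables in different $k$-cubes are independent, so \eqref{e.tensor} gives (b).

\smallskip
\emph{Step 5. Proof of (b) when $D\le\sqrt d\,3^k$.} By \eqref{e.rhoS} and $\ep\le e^{-cK}$, it suffices to prove \eqref{e.bessel} with $\ep_j=8e^{-h_j/2}$ for each $j<k$. Drop the index $j$. We have $\langle g,\psi_t\rangle=0$ unless $\max t>C_1K$, and there are at most $e^{h/2}$ height functions. So it is enough to show that
\begin{equation}\label{e.last}
\|\psi_t\|^2\le8e^{-h}\quad\text{whenever }\max t>C_1K.
\end{equation}

Let $|\cdot|$ be the Euclidean norm on $\R^I$. Let $y_0$ be the least positive multiple of $\theta$ with $|\min\{t,y_0\}|\ge C_1h$; it exists because $h\le K$. Put $t':=(t-y_0)_+$. As $\theta^{3/2}\le h$, we have $C_1h\le|t-t'|\le2C_1h$. By \eqref{e.sqrt} and Minkowski's inequality,
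\[
\Phi(t)-\Phi(t')\ge\int_0^{y_0}\Gamma(\{t>y\})\,dy\ge c_1|t-t'|\ge2h.
\]
Thus $\nu(t)/\nu(t')\le3e^{-2h}$.

Passing from $t'$ to $t$ translates $O$ by a vector $v$ with $0\le v_Q\le2C_1h\le b/2$ and $|v|^2=N|t-t'|^2\le h\sigma^2$. There are at most $3^{nd}\le e^h$ cubes $Q$, and $b^2=16h\sigma^2$. The probability that some $Y_Q$ is less than $b/2$ is therefore at most $2e^{-h}$.

Off this event, $\Pi_t(O)/\Pi_{t'}(O)$ coincides with the ratio of the unconditioned Gaussian densities. Under the unconditioned law, that ratio has mean $\exp(|v|^2/\sigma^2)\le e^h$. The conditioning multiplies the density by at most $(1-2e^{-8h})^{-e^h}\le2$. Now \eqref{e.gram} gives
\[
\|\psi_t\|^2\le2e^{-h}+3e^{-2h}\cdot2e^h=8e^{-h}.
\]
This is \eqref{e.last}, and the proof is complete. \qed

\begin{thebibliography}{99}
\bibitem{AiS} S. Aida and D. Stroock, Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities, \emph{Math. Res. Lett.} 1 (1994).
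\bibitem{AFK} S. Armstrong, S. Ferguson and T. Kuusi, Homogenization, linearization and large-scale regularity for nonlinear elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{AK} S. Armstrong and T. Kuusi, Elliptic homogenization from qualitative to quantitative, arXiv:2210.06488.
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Grundlehren Math. Wiss. 352, Springer, 2019.
\bibitem{AM} S. Armstrong and J.-C. Mourrat, Lipschitz regularity for elliptic equations with random coefficients, \emph{Arch. Ration. Mech. Anal.} 219 (2016). Statements are quoted from arXiv:1411.3668.
\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
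\bibitem{B92} R. C. Bradley, On the spectral density and asymptotic normality of weakly dependent random fields, \emph{J. Theoret. Probab.} 5 (1992).
\bibitem{B93} R. C. Bradley, Equivalent mixing conditions for random fields, \emph{Ann. Probab.} 21 (1993), 1921--1926.
\bibitem{B05} R. C. Bradley, Basic properties of strong mixing conditions. A survey and some open questions, \emph{Probab. Surv.} 2 (2005), 107--144.
\bibitem{BR} B. M. Brown and S. I. Resnick, Extreme values of independent stochastic processes, \emph{J. Appl. Probab.} 14 (1977).
\bibitem{BS} W. Bryc and W. Smole\'nski, Moment conditions for almost sure convergence of weakly correlated random variables, \emph{Proc. Amer. Math. Soc.} 119 (1993).
\bibitem{FN} J. Fischer and S. Neukamm, Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems, \emph{Arch. Ration. Mech. Anal.} 242 (2021).
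\bibitem{Giu} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, A regularity theory for random elliptic operators, \emph{Milan J. Math.} 88 (2020).
\bibitem{GO} A. Gloria and F. Otto, The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.
\bibitem{MPR} F. Merlev\`ede, M. Peligrad and E. Rio, Bernstein inequality and moderate deviations under strong mixing conditions, arXiv:1202.4777.
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{Sh} J. B. Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985).
\end{thebibliography}

\end{document}
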